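\documentclass[12pt, a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Effective cones for blow-ups of projective spaces]{Effective cones for blow-ups of projective spaces along surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

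\begin{abstract}
Tevelev asked whether a smooth projective variety can always be embedded in a projective space so that the blow-up along it is log Fano. We show that embeddings by high multiples of an ample divisor, which work for curves, fail for all surfaces of positive Kodaira dimension and for all varieties of dimension at least three. For surfaces this follows from an asymptotically sharp bound for the effective cone of the blow-up.
\end{abstract}

\maketitle

\section{Introduction}

The Fano visitor problem of Bondal asks whether the derived category of every smooth projective variety $X$ embeds into the derived category of a smooth Fano variety. The answer is positive for complete intersections~\cite{KKLL17} and for some other classes, but no general construction is known. On the other hand, for any embedding $X\subset\PP^{N-1}$ of codimension at least two, Orlov's formula~\cite{Or92} gives a fully faithful functor
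$$
D^b(X)\hookrightarrow D^b(Y),\qquad Y=\Bl_X\PP^{N-1}.
$$
The variety $Y$ is seldom Fano, but one may hope to make it Fano by flips. With this in mind Tevelev~\cite{Te} asked whether the embedding can be chosen so that $Y$ is log Fano.

The natural candidates are embeddings by complete linear systems $|L|$ of high degree. For curves they work, by the theory of stable pairs of Thaddeus~\cite{Th94}. Arcara and Bertram~\cite{AB13} constructed analogues of Thaddeus' flips for surfaces with trivial canonical class. The results of Aravena~\cite{Ar24} give a positive answer for K3 surfaces of Picard rank one and genus $g\not\equiv 3\pmod 4$ embedded by the primitive polarization, see~\cite{Te}.

In this paper we show that this picture breaks down already in dimension two. The effective cone of $Y$ is described by a single number $\kappa(X,L)$, and $Y$ can be log Fano only if
\begin{equation}\label{eq:intro-big}
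\kappa(X,L)>\frac{h^0(X,L)}{\dim X+2}.
\end{equation}
For a surface $X$ and $L=mA$ with $A$ ample we prove that
\begin{equation}\label{eq:intro-surface}
\kappa(X,L)\leq \frac{(L-K_X)^2}{8}+O(\log m),
\end{equation}
and that this is sharp for even $m$. The right hand sides of~\eqref{eq:intro-big} and~\eqref{eq:intro-surface} have the same leading term, so the outcome depends on the next one, that is, on the sign of $K_X\cdot A$. If $K_X\cdot A>0$, then $-K_Y$ is not even pseudo-effective for large $m$. For threefolds, and in all higher dimensions, we show that~\eqref{eq:intro-big} fails at the leading order for every $X$ and every sufficiently ample $L$. As a consequence, there are threefolds for which no complete linear system gives a log Fano blow-up.

\medskip

Here is the plan of the paper. In Section~\ref{section:question} we state Tevelev's question, define $\kappa(X,L)$, and formulate our main result (Theorem~\ref{theorem:main}). In Section~\ref{section:level} we collect general properties of forms with high multiplicity along a cone. Section~\ref{section:surfaces} deals with surfaces. There we degenerate a surface to a chain of ruled surfaces and adapt a method of Feigin and Stoyanovsky~\cite{FS93} to it. In Section~\ref{section:higher} we treat higher dimensions by a toric degeneration. In Section~\ref{section:end} we finish the proof and discuss what remains open.

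\medskip

\textbf{Notation and conventions.}
We work over $\CC$, and varieties are irreducible. We use additive notation for line bundles, and $\equiv$ stands for numerical equivalence. A \emph{form} is a homogeneous polynomial. A \emph{cone} in a complex vector space is a subset stable under multiplication by scalars. A statement holds for \emph{sufficiently ample} $L$ if there is a divisor $L_0$ such that it holds whenever $L-L_0$ is nef.

\section{Blow-ups of projective spaces and Tevelev's question}\label{section:question}

\subsection{The question}

\begin{definition}
A smooth projective variety $Y$ is \emph{log Fano} if there is an effective $\QQ$-divisor $\Delta$ such that the pair $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is ample.
\end{definition}

In particular, the anticanonical class of a log Fano variety is big.

\begin{question}[\cite{Te}]\label{question}
Given a smooth projective variety $X$, can one embed it in a projective space so that the blow-up along $X$ is log Fano?
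\end{question}

Let $n=\dim X\geq 1$ and let $L$ be a very ample line bundle on $X$. Put $V=H^0(X,L)^*$ and $N=\dim V$, and assume that $N\geq n+3$. We denote by $\widehat X\subset V$ the affine cone over $X\subset\PP^{N-1}$ and by $Y=Y(X,L)$ the blow-up of $\PP^{N-1}$ along $X$. Let $H$ be the pullback of the hyperplane class and let $E$ be the exceptional divisor.

\subsection{The number $\kappa(X,L)$}
For a vector $z$ we write $\partial_z$ for the derivative in the direction $z$.

\begin{definition}
Let $Z$ be a cone in a finite dimensional vector space. A form $F$ on this space has \emph{level at most $a$} on $Z$ if $\partial_z^{a+1}F=0$ for all $z\in Z$. We put
$$
\kappa(Z)=\sup\frac{\deg F}{a},
$$
where the supremum is over all integers $a\geq 1$ and all nonzero forms $F$ of level at most $a$ on $Z$. Finally, $\kappa(X,L)=\kappa(\widehat X)$.
\end{definition}

The condition $\partial_z^{a+1}F=0$ says that $F(\varphi+tz)$ has degree at most $a$ in $t$ for every $\varphi$. If $\deg F=d$, then $F(\varphi+tz)=t^dF(z+\varphi/t)$, so it also says that $F$ has multiplicity at least $d-a$ at $z$. If $Z$ spans the ambient space $V$, then it contains a basis, and therefore
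\begin{equation}\label{eq:trivial}
d\leq a\dim V.
\end{equation}

\begin{lemma}\label{lemma:criterion}
The divisor $-K_Y$ is pseudo-effective if and only if $\kappa(X,L)\geq N/(n+2)$. It is big if and only if this inequality is strict.
\end{lemma}

\begin{proof}
A prime divisor on $Y$ other than $E$ is the strict transform of a hypersurface of some degree $d$ and multiplicity $d-a$ along $X$, where $a\geq 1$ by~\eqref{eq:trivial}. Its class is $d(H-E)+aE$. Hence the pseudo-effective cone of $Y$ is
$$
\{x(H-E)+yE\ \mid\ 0\leq x\leq \kappa(X,L)\,y\}.
$$
It remains to note that $-K_Y=NH-(N-n-2)E=N(H-E)+(n+2)E$.
\end{proof}

\subsection{Summary of results}
For $n\geq 3$ put
$$
c_n=\frac{n^2-2}{n(n^2+3n-6)},
$$
so that $c_3=7/36$.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth projective variety of dimension $n$ and let $Y=Y(X,L)$.
\begin{enumerate}
\item[(i)] Let $n=2$. Fix an ample divisor $A$ and an arbitrary divisor $B$, and let $L\equiv mA+B$ with $m\to\infty$. Then
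$$
\kappa(X,L)\leq\frac{(L-K_X)^2}{8}+O(\log m).
$$
If $L$ is divisible by $2$ in $\Pic X$, then also $\kappa(X,L)\geq (L-K_X)^2/8-O(1)$.

\item[(ii)] In the situation of \textup{(i)} let $m\gg 0$. If $K_X\cdot A>0$, then $-K_Y$ is not pseudo-effective, so $Y$ is not log Fano. If $K_X\cdot A<0$ and $L$ is divisible by $2$, then $-K_Y$ is big.

\item[(iii)] Let $n\geq 3$. For every $\varepsilon>0$ and all sufficiently ample $L$ one has
$$
\kappa(X,L)\leq (c_n+\varepsilon)\,h^0(X,L).
$$
For all sufficiently ample $L$ the divisor $-K_Y$ is not pseudo-effective, so $Y$ is not log Fano.
\end{enumerate}
\end{theorem}

The estimates are established in Propositions~\ref{proposition:upper}, \ref{proposition:lower}, and~\ref{proposition:higher}, and the statements about $-K_Y$ are deduced from them in Section~\ref{section:end}.

The inequality $K_X\cdot A>0$ holds for every ample $A$ if the surface $X$ has Kodaira dimension $1$ or $2$, or if it is a non-minimal surface of Kodaira dimension $0$. It holds for some ample $A$ whenever $-K_X$ is not pseudo-effective.

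\section{Forms of bounded level}\label{section:level}

Let $V=\bigoplus V_i$ be a finite dimensional vector space. Given integer \emph{weights} $w_i$, let $g_t$ act on $V_i$ as multiplication by $t^{w_i}$. We say that a cone $Z\subset V$ \emph{degenerates} to a cone $Z'$ if $Z'$ lies in the closure of the set of all limits $\lim_{t\to 0}g_tz(t)$ with $z(t)\in Z$.

\begin{lemma}\label{lemma:degeneration}
\begin{itemize}
\item[(i)] If $Z$ degenerates to $Z'$, then $\kappa(Z)\leq\kappa(Z')$.
\item[(ii)] If $Z$ is stable under independent rescalings of the summands $V_i$, then in the definition of $\kappa(Z)$ it is enough to consider forms that are homogeneous in each summand.
\item[(iii)] For cones $Z_i\subset V_i$ one has $\kappa(\bigcup Z_i)\leq\sum\kappa(Z_i)$, where $\kappa(Z_i)$ is computed in $V_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F\neq 0$ have level at most $a$ on $Z$. Write $F\circ g_t^{-1}=t^kF_t$, where $F_t$ is polynomial in $t$ and $F_0\neq 0$. The form $F_t$ has level at most $a$ on $g_tZ$. The equation $\partial_z^{a+1}F=0$ is a closed condition on the pair $(F,z)$, so $F_0$ has level at most $a$ on $Z'$.

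(ii) The forms of a given degree and of level at most $a$ on $Z$ make up a vector space. It is stable under the torus of rescalings, so it is spanned by weight vectors.

(iii) Let $F\neq 0$ have level at most $a$ on $\bigcup Z_i$ and be homogeneous of degree $d_i$ in $V_i$. Giving general values to the variables from the other summands, we get $d_i\leq a\kappa(Z_i)$. Now apply (ii).
\end{proof}

For vectors $z_i$ we will use the expansion
\begin{equation}\label{eq:expansion}
F\Big(\sum_i c_iz_i\Big)=\sum_{|\lambda|=\deg F} G_\lambda\prod_i c_i^{\lambda_i},\qquad
G_\lambda=\Big(\prod_i\frac{\partial_{z_i}^{\lambda_i}}{\lambda_i!}\Big)F.
\end{equation}
The next lemma controls $G_\lambda$ when two of the points come together. Both orders of vanishing are familiar from the functional models for principal subspaces of affine Lie algebras: see~\cite{FS93} for the second one and~\cite{FJMMT04} for the first one.

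\begin{lemma}\label{lemma:vanishing}
Let $P$ be a form on $V$, let $x\in V$, and let $y(\epsilon)$ be a holomorphic germ with values in $V$.
\begin{itemize}
\item[(i)] If $P$ has level at most $a$ on the linear span of $x$ and $y(0)$, then
$$
\partial_x^\lambda\partial_{y(\epsilon)}^\mu P=O(\epsilon^{\lambda+\mu-a}).
$$
\item[(ii)] Let $y(0)=x$ and $\deg P=\lambda+\mu$ with $\lambda\geq\mu$. Assume that for all $\epsilon$ the binary form $P(sx+ty(\epsilon))$ has degree at most $\lambda$ in each of $s$ and $t$. Then all its coefficients are $O(\epsilon^{2\mu})$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y(\epsilon)=y(0)+\epsilon u(\epsilon)$.

(i) By polarization, $\partial_x^i\partial_{y(0)}^jP=0$ for $i+j>a$. So every nonzero term in the expansion of $\partial_x^\lambda(\partial_{y(0)}+\epsilon\partial_{u(\epsilon)})^\mu P$ contains at least $\lambda+\mu-a$ factors $\epsilon$.

(ii) Write $P(sx+ty(\epsilon))=\sum_k\Phi_k(s,t)\epsilon^k$. Each $\Phi_k$ is a binary form of degree $\lambda+\mu$, and by the assumption it is divisible by $(st)^\mu$. Since $sx+ty(\epsilon)=(s+t)x+\epsilon tu(\epsilon)$, for $k\leq\lambda+\mu$ it is also divisible by $(s+t)^{\lambda+\mu-k}$. Comparing degrees, we get $\Phi_k=0$ for $k<2\mu$.
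\end{proof}

Note that derivatives of a form of level at most $a$ again have level at most $a$.

\section{The effective cone for surfaces}\label{section:surfaces}

In this section $X$ is a surface and $L\equiv mA+B$, as in Theorem~\ref{theorem:main}(i). Fix a smooth irreducible curve $C$ of genus $g\geq 1$ in the linear system of some multiple of $A$, and put
$$
e=C^2,\qquad J=2g+1.
$$
All implied constants depend only on $X$, $A$, $B$, and $C$.

\subsection{Degeneration to a chain of ruled surfaces}
For $v\geq 0$ put
$$
L_v=(L-vC)|_C,\qquad r_v=\deg L_v=L\cdot C-ve.
$$
Let $W_v$ be the image of the restriction $H^0(X,L-vC)\to H^0(C,L_v)$, and put $V_v=W_v^*$. Then $\dim V_v\leq\max(0,r_v+1)$. A splitting of the filtration of $H^0(X,L)$ by the order of vanishing along $C$ gives an identification $V=\bigoplus_v V_v$. Evaluation at a point $x\in C$ gives a vector $\nu_v(x)\in V_v$, which depends on a local trivialization of $L_v$ through a scalar factor. Put
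$$
Z=\bigcup_{v\geq 0}\ \bigcup_{x\in C}\big(\CC\nu_v(x)+\CC\nu_{v+1}(x)\big).
$$

\begin{lemma}\label{lemma:chain}
One has $\kappa(X,L)\leq\kappa(Z)$.
\end{lemma}

\begin{proof}
Near a point of $C$ choose a trivialization of $L$ and local analytic coordinates $(x,u)$ with $C=\{u=0\}$. The cone $\widehat X$ contains the vectors
$$
c\sum_v u^v\big(\nu_v(x)+O(u)\big),
$$
where the $v$-th term lies in $V_v$. Replace $u$ by $tu$ and use the weights $w_v=-v$. We see that $\widehat X$ degenerates to the cone of vectors $c\sum_v u^v\nu_v(x)$ with $c,u\in\CC$ and $x\in C$.

Next use the weights $w_v=v^2$. Given $j\geq 0$, replace $u$ by $t^{-2j-1}u$ and $c$ by $t^{j(j+1)}c$. The $v$-th term gets multiplied by $t^{(v-j)(v-j-1)}$, so the limit is $cu^j(\nu_j(x)+u\nu_{j+1}(x))$. Thus the second cone degenerates to $Z$, and we apply Lemma~\ref{lemma:degeneration}(i) twice.
\end{proof}

By Lemma~\ref{lemma:degeneration}(ii) it suffices to bound the degree of a nonzero form $F$ which has level at most $a$ on $Z$ and is homogeneous, of degree $d_v$, in each $V_v$. Fix such a form.

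\subsection{A divisor on a power of the curve}
For each $v$ take a set $I_v$ whose cardinality is divisible by $J$ and satisfies
$$
\dim V_v\leq |I_v|<\dim V_v+J.
$$
Let $I$ be the disjoint union of the sets $I_v$; it is finite. Write $v(i)=v$ for $i\in I_v$. On the product $C^I$ we denote by $\Delta_{ij}$ the diagonals and by $\phi_i$ the numerical class of a fiber of the $i$-th projection.

For $(x_i)\in C^I$ apply~\eqref{eq:expansion} to the vectors $z_i=\nu_{v(i)}(x_i)$. The coefficient $G_\lambda$ is a global section of the exterior product of the line bundles $\lambda_iL_{v(i)}$. For general points $x_i$ the vectors $z_i$ span $V$, so some of these sections are nonzero. As in~\cite{FS93}, we single out an extremal one. Among all $\lambda$ with $G_\lambda\neq 0$, fix one for which $\sum_i\lambda_i^2$ is maximal. Note that
$$
0\leq\lambda_i\leq a,\qquad \sum_{i\in I_v}\lambda_i=d_v.
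$$
For $i\neq j$ put
$$
m_{ij}=\left\{\begin{array}{ll}
2\min(\lambda_i,\lambda_j), & v(i)=v(j);\\
\max(0,\lambda_i+\lambda_j-a), & |v(i)-v(j)|=1;\\
0, & \hbox{otherwise.}
\end{array}\right.
$$

\begin{lemma}\label{lemma:diagonals}
The section $G_\lambda$ vanishes along $\Delta_{ij}$ to order at least $m_{ij}$. Hence there is an effective divisor
$$
D\equiv\sum_i\lambda_ir_{v(i)}\phi_i-\sum_{\{i,j\}\subset I}m_{ij}\Delta_{ij}
$$
on $C^I$.
\end{lemma}

\begin{proof}
Fix the points $x_l$ with $l\neq i,j$ and put $P=\big(\prod_{l\neq i,j}\partial_{z_l}^{\lambda_l}\big)F$. This is a form of degree $\lambda_i+\lambda_j$ and of level at most $a$ on $Z$. If $|v(i)-v(j)|=1$, apply Lemma~\ref{lemma:vanishing}(i).

Let $v(i)=v(j)$. Up to nonzero constants, the coefficients of $P(sz_i+tz_j)$ are the $G_{\lambda'}$ such that $\lambda'$ agrees with $\lambda$ outside $\{i,j\}$. If $\max(\lambda_i',\lambda'_j)>\max(\lambda_i,\lambda_j)$, then $\lambda'$ has a larger sum of squares than $\lambda$, so $G_{\lambda'}=0$ identically. Therefore Lemma~\ref{lemma:vanishing}(ii) applies.
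\end{proof}

We intersect $D$ with curves coming from pencils on $C$. These are the usual test curves for effective divisors on symmetric powers and Hilbert schemes, see, for instance,~\cite{ABCH13}.

\begin{lemma}\label{lemma:pencil}
For every subset $S\subset I_v$ with $J$ elements one has
$$
\sum_{i\in S}\Big(\lambda_ir_v-\sum_{j\in I\setminus\{i\}}m_{ij}\Big)\geq 2gJ\min_{i\in S}\lambda_i.
$$
\end{lemma}

\begin{proof}
Choose a point $(x_i)\in C^I$ with distinct coordinates such that its orbit under the permutations of $S$ does not meet $D$. The divisor $\sum_{i\in S}x_i$ has degree $2g+1$, so it belongs to a base point free pencil $\Lambda\subset\Sym^JC$. Let $T$ be the pullback of the cycle $\Lambda$ under the finite flat map $q\colon C^S\to\Sym^JC$ of degree $J!$. We regard $T$ as a curve in $C^I$, keeping the coordinates outside $S$ fixed. Every component of $T$ surjects onto $\Lambda$, so it contains a point of the above orbit. Hence $D\cdot T\geq 0$.

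Exactly one member of $\Lambda$ passes through a general point of $C$. By symmetry it follows that $\phi_i\cdot T=(J-1)!$ for $i\in S$, and so $\Delta_{ij}\cdot T=(J-1)!$ for $i\in S$, $j\notin S$. The divisor of non-reduced cycles in $\Sym^JC$ has degree $2g-2+2J=6g$ on $\Lambda$ by the Riemann--Hurwitz formula. Its pullback under $q$ is twice the sum of the $Jg$ diagonals of $C^S$. Again by symmetry, $\Delta_{ij}\cdot T=3(J-1)!$ for $i,j\in S$. The remaining classes $\phi_i$ and $\Delta_{ij}$ have degree zero on $T$. Thus $D\cdot T\geq 0$ means that
$$
\sum_{i\in S}\lambda_ir_v-\sum_{i\in S,\ j\notin S}m_{ij}-3\sum_{\{i,j\}\subset S}m_{ij}\geq 0.
$$
In other words, the sum in the statement is at least $\sum_{\{i,j\}\subset S}m_{ij}$. The latter sum has $Jg$ terms, and each of them is at least $2\min_{i\in S}\lambda_i$.
\end{proof}

For any real number $v$ put
$$
\rho_v=L\cdot C-ve+2-2g=(L-K_X)\cdot C-(v+1)e,
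$$
where the second equality is the adjunction formula. For $1\leq p\leq a$ put
$$
k_{v,p}=\left\{\begin{array}{ll}
\#\{i\in I_v\mid\lambda_i\geq p\}, & \hbox{if $v$ is even;}\\
\#\{i\in I_v\mid\lambda_i\geq a+1-p\}, & \hbox{if $v$ is odd,}
\end{array}\right.
$$
and $k_{-1,p}=0$. In both cases $\sum_pk_{v,p}=d_v$.

\begin{proposition}\label{proposition:quadratic}
For every $v\geq 0$ one has
$$
\sum_{p=1}^ak_{v,p}\,(k_{v-1,p}+2k_{v,p}+k_{v+1,p})\leq\rho_vd_v+2gJa.
$$
\end{proposition}

\begin{proof}
The number of $p$ with $p\leq\lambda_i$ and $p\leq\lambda_j$ is $\min(\lambda_i,\lambda_j)$. The number of $p$ with $a+1-\lambda_j\leq p\leq\lambda_i$ is $\max(0,\lambda_i+\lambda_j-a)$. Hence the left hand side of the required inequality is equal to
$$
2d_v+\sum_{i\in I_v}\ \sum_{j\in I\setminus\{i\}}m_{ij}.
$$
Order $I_v$ so that the numbers $\lambda_i$ do not increase, and cut it into consecutive blocks $S$ of $J$ elements. For each block, $J\min_{i\in S}\lambda_i$ is at least the sum of the $\lambda_i$ over the next block. The sum over the first block is at most $Ja$. So adding up the inequalities of Lemma~\ref{lemma:pencil} we get
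$$
r_vd_v-\sum_{i\in I_v}\ \sum_{j\in I\setminus\{i\}}m_{ij}\geq 2g(d_v-Ja).
$$
Since $\rho_v=r_v+2-2g$, this is the assertion.
\end{proof}

\subsection{The estimates}

\begin{proposition}\label{proposition:upper}
One has $\kappa(X,L)\leq (L-K_X)^2/8+O(\log m)$.
\end{proposition}

\begin{proof}
Let $M$ be the largest integer with $\rho_M\geq e+4g$; it is positive for $m\gg 0$. Then $M=O(m)$, and
\begin{equation}\label{eq:harmonic}
\sum_{v=0}^M\frac{1}{\rho_v}=O(\log m).
\end{equation}
We have $\sum_{v>M}\dim V_v=O(1)$, so $\sum_{v>M}d_v=O(a)$ by~\eqref{eq:trivial}. Thus we need to bound $d'=\sum_{v\leq M}d_v$. For $v\leq M$ one has
$$
k_{v,p}\leq|I_v|\leq r_v+1+2g\leq 2\rho_v.
$$

Fix $p$. For $0\leq v\leq M$ put $k_v=k_{v,p}$, $\ell_v=k_v/\rho_v$, and $y_v=k_v/\sqrt{\rho_v}$. For $v=-1$ and $v=M+1$ set all three numbers equal to zero. Using the Cauchy--Schwarz inequality and then the inequality $y^2\geq\sqrt{\rho}\,y-\rho/4$, we get
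\begin{align*}
\sum_{v=0}^M\ell_v(k_{v-1}+2k_v+k_{v+1})
&=\sum_{v=-1}^M(k_v+k_{v+1})(\ell_v+\ell_{v+1})
\geq\sum_{v=-1}^M(y_v+y_{v+1})^2\\
&\geq\sum_{v=0}^Mk_v\,\frac{\sqrt{\rho_{v-1/2}}+\sqrt{\rho_{v+1/2}}}{\sqrt{\rho_v}}-\frac14\sum_{v=-1}^M\rho_{v+1/2}.
\end{align*}
One has $\sqrt{1+\xi}+\sqrt{1-\xi}\geq 2-\xi^2$ for $|\xi|\leq 1$. Taking $\xi=e/(2\rho_v)$, we see that the $v$-th term of the first sum in the last line is at least $2k_v-e^2/(2\rho_v)$. The second sum telescopes:
$$
\sum_{v=-1}^M\rho_{v+1/2}=\sum_{v=-1}^M\frac{\rho_v^2-\rho_{v+1}^2}{2e}\leq\frac{\rho_{-1}^2}{2e}.
$$
Now sum over $p$, and compare the result with Proposition~\ref{proposition:quadratic}, divided by $\rho_v$ and summed over $0\leq v\leq M$. Replacing $k_{M+1,p}$ by zero only decreases the left hand side in that proposition. We obtain
$$
2d'-\frac{ae^2}{2}\sum_{v=0}^M\frac1{\rho_v}-\frac{a\rho_{-1}^2}{8e}\ \leq\ d'+2gJa\sum_{v=0}^M\frac1{\rho_v}.
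$$
Together with~\eqref{eq:harmonic} and Lemma~\ref{lemma:chain} this gives
$$
\kappa(X,L)\leq\frac{\rho_{-1}^2}{8e}+O(\log m)=\frac{((L-K_X)\cdot A)^2}{8A^2}+O(\log m).
$$
Finally, the difference $((L-K_X)\cdot A)^2/A^2-(L-K_X)^2$ does not depend on $m$.
\end{proof}

The opposite estimate comes from the classical catalecticant determinant.

\begin{proposition}\label{proposition:lower}
If $L=2L'$ in $\Pic X$ and $m\gg 0$, then
$$
\kappa(X,L)\geq h^0(X,L')=\frac{(L-K_X)^2}{8}-\frac{K_X^2}{8}+\chi(\cO_X).
$$
\end{proposition}

\begin{proof}
The equality follows from Kodaira vanishing and the Riemann--Roch formula. Let $s_1,\ldots,s_k$ be a basis of $H^0(X,L')$, and put $F(\varphi)=\det\big(\varphi(s_is_j)\big)$ for $\varphi\in V$. For $z\in\widehat X$ the matrix $\big(z(s_is_j)\big)$ has rank at most one, so $F$ has level at most one on $\widehat X$. If $\varphi$ is a sum of evaluations at general points $x_1,\ldots,x_k$, then $F(\varphi)=\det\big(s_i(x_j)\big)^2\neq 0$. So $F$ is a nonzero form of degree $k$.
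\end{proof}

\section{The effective cone in dimension three and higher}\label{section:higher}

In this section $n\geq 3$. For a finite set $\Gamma\subset\ZZ^n$ consider the toric cone
$$
Z_\Gamma=\{(cx^\gamma)_{\gamma\in\Gamma}\ \mid\ c\in\CC,\ x\in(\CC^*)^n\}\subset\CC^\Gamma.
$$
It spans $\CC^\Gamma$ and is unchanged by translations of $\Gamma$. We first estimate $\kappa(Z_\Gamma)$ for a cube and then reduce the general case to this one.

\subsection{The case of a cube}
Let $h$ be a positive multiple of $n$, and put
$$
R=2h-1,\qquad Q=\{0,\ldots,R-1\}^n,\qquad Q'=\{0,\ldots,R-1\}^{n-1}.
$$
Then $\CC^Q=\bigoplus_{v\in Q'}V_v$ with $V_v=\CC^R$. For $x\in\CC$ we now write
$$
\nu_v(x)=(1,x,\ldots,x^{R-1})\in V_v.
$$
Let $e_0=0$ and let $e_1,\ldots,e_{n-1}$ be the standard basis of $\ZZ^{n-1}$. By a \emph{simplex} we mean a translate of $\{e_0,\ldots,e_{n-1}\}$ contained in $Q'$. Put
$$
Z=\Big\{\sum_{v\in\sigma}c_v\nu_v(x)\ \Big|\ \hbox{$\sigma$ is a simplex},\ x\in\CC,\ c_v\in\CC\Big\}.
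$$

\begin{lemma}\label{lemma:simplices}
The cone $Z_Q$ degenerates to $Z$.
\end{lemma}

\begin{proof}
The cone $Z_Q$ consists of the vectors $c\sum_vu^v\nu_v(x)$ with $u\in(\CC^*)^{n-1}$ and $x\in\CC^*$. Write $|v|=\sum_iv_i$ and use the weights $w_v=\sum_iv_i^2+|v|^2$. Multiplying $c$ and the $u_i$ by powers of $t$ amounts to adding an arbitrary integral affine function to $w_v$. So for any $b\in\ZZ^{n-1}$ we can get the function
$$
\sum_i(v_i-b_i)(v_i-b_i-1)+|v-b|\,(|v-b|-1).
$$
It is nonnegative on $\ZZ^{n-1}$ and vanishes exactly on $\sigma=b+\{e_0,\ldots,e_{n-1}\}$. For $\sigma\subset Q'$ the limit is $c\sum_{v\in\sigma}u^v\nu_v(x)$, and such vectors are dense in $Z$.
\end{proof}

Fix a nonzero form $F$ which has level at most $a$ on $Z$ and is homogeneous, of degree $d_v$, in each $V_v$. For a simplex $\sigma$ put $d_\sigma=\sum_{v\in\sigma}d_v$. Let $a_v$ be the least nonnegative integer such that $\partial_{\nu_v(x)}^{a_v+1}F=0$ for all $x$. Then $a_v\leq a$, and $d_v\leq aR$ by~\eqref{eq:trivial}. We prove two inequalities. The first one is strong when the numbers $a_v$ are small, and the second one is strong when they are large.

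\begin{lemma}\label{lemma:first}
For every simplex $\sigma$ one has
$$
2d_\sigma\leq h\Big(a+\sum_{v\in\sigma}a_v\Big).
$$
\end{lemma}

\begin{proof}
Fix distinct numbers $y_1,\ldots,y_h$, and take a general vector $\varphi=(\varphi_v)$, so that $F(\varphi)\neq 0$. For $v\in\sigma$ we can write
$$
\varphi_v=\sum_{i=1}^hb_{v,i}\,\nu_v(x_{v,i}),
$$
where $x_{v,1},\ldots,x_{v,h},y_1,\ldots,y_h$ are distinct. Indeed, the vectors $\nu_v(x)$ and their derivatives at $h$ distinct points span $V_v$ by Hermite interpolation, so the map given by this sum is dominant. Since $2h=R+1$ and any $R$ of the vectors $\nu_v(x)$ at distinct points are independent, there is a relation
$$
\sum_{j=1}^hc'_{v,j}\,\nu_v(y_j)+\sum_{i=1}^hc_{v,i}\,\nu_v(x_{v,i})=0
$$
with all coefficients nonzero. Put $t_{v,i}=b_{v,i}/c_{v,i}$ and
$$
\varphi_v(t)=\sum_{j=1}^h\frac{c'_{v,j}\,\nu_v(y_j)}{t}+\sum_{i=1}^h\frac{c_{v,i}\,\nu_v(x_{v,i})}{t-t_{v,i}}.
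$$
Then $\varphi_v(t)=t^{-2}\varphi_v+O(t^{-3})$ as $t\to\infty$. For $v\notin\sigma$ put $\varphi_v(t)=\varphi_v$. The rational function $F(\varphi(t))$ is nonzero and vanishes to order $2d_\sigma$ at infinity.

On the other hand, $F$ has degree at most $a$ in each of the $h$ directions $\sum_{v\in\sigma}c'_{v,j}\nu_v(y_j)\in Z$, and degree at most $a_v$ in the direction $\nu_v(x_{v,i})$. So the product
$$
F(\varphi(t))\cdot t^{ah}\prod_{v\in\sigma}\prod_{i=1}^h(t-t_{v,i})^{a_v}
$$
is a nonzero polynomial in $t$. Its degree is nonnegative, which is the assertion.
\end{proof}

\begin{lemma}\label{lemma:second}
Assume that $v\in Q'$ belongs to $n$ simplices. Then
$$
2d_v+\sum_{\sigma\ni v}(d_\sigma-d_v)\leq 2h\big((n-1)a-(n-2)a_v\big).
$$
\end{lemma}

\begin{proof}
The vectors $e_i-e_j$ with $i\neq j$ are distinct, so the $n$ sets $\sigma\setminus\{v\}$ with $\sigma\ni v$ are pairwise disjoint. Put $k=2h/n$ and $q=(n-1)k$.

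\medskip

\noindent{\it Claim.} For $\sigma\ni v$ a general vector of $\bigoplus_{w\in\sigma\setminus\{v\}}V_w$ is a sum of $q$ vectors of the form
$$
\xi_{\sigma,j}=\sum_{w\in\sigma\setminus\{v\}}u_{w,j}\,\nu_w(y_{\sigma,j}),\qquad 1\leq j\leq q.
$$
Indeed, take distinct numbers $y_{\sigma,j}$, and choose the coefficients so that for each $w$ exactly $k$ of the vectors $\xi_{\sigma,j}$ are nonzero vectors of $V_w$. At this point the image of the differential of the sum contains all $q$ vectors $\nu_w(y_{\sigma,j})$ and $k$ of their derivatives. They span $V_w$, because $q+k=2h>R$. This proves the claim.

\medskip

Consider the expression
$$
F\Big(c\,\nu_v(x)+\sum_{i=1}^Rc_i\,\nu_v(x_i)+\sum_{\sigma\ni v}\sum_{j=1}^qc_{\sigma,j}\,\xi_{\sigma,j}+\varphi'\Big),
$$
where $\varphi'$ lies in the sum of the remaining spaces $V_w$. Treat it as a polynomial in $c$, $c_i$, and $c_{\sigma,j}$, and everything else as parameters. By the claim, the terms after the first one add up to a general vector. So by the minimality of $a_v$ this polynomial contains a monomial
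$$
c^{a_v}\prod_ic_i^{\lambda_i}\prod_{\sigma,j}c_{\sigma,j}^{\mu_{\sigma,j}}
$$
whose coefficient $G$ is not identically zero. Here $\lambda_i\leq a_v$, and by homogeneity
$$
\sum_i\lambda_i=d_v-a_v,\qquad\sum_j\mu_{\sigma,j}=d_\sigma-d_v.
$$

Give general values to all parameters except $x$. Then $G$ becomes a nonzero polynomial in $x$ of degree at most $a_v(R-1)$, and the points $x_i$, $y_{\sigma,j}$ are distinct. Every derivative of $F$ has degree at most $a_v$ in each direction $\nu_v(x)$. So Lemma~\ref{lemma:vanishing}(ii), applied on the space $V_v$, shows that $G$ vanishes at $x_i$ to order at least $2\lambda_i$. The span of $\xi_{\sigma,j}$ and $\nu_v(y_{\sigma,j})$ lies in $Z$. So by Lemma~\ref{lemma:vanishing}(i) the order of $G$ at $y_{\sigma,j}$ is at least $a_v+\mu_{\sigma,j}-a$. Counting zeros, we get
$$
a_v(R-1)\geq 2(d_v-a_v)+\sum_{\sigma\ni v}(d_\sigma-d_v)-nq(a-a_v).
$$
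It remains to substitute $R+1=2h$ and $nq=2h(n-1)$.
\end{proof}

\begin{proposition}\label{proposition:cube}
One has $\kappa(Z_Q)\leq c_nR^n+O(R^{n-1})$, where the implied constant depends only on $n$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma:degeneration} and~\ref{lemma:simplices} it suffices to bound $d/a$, where $d=\sum_vd_v$. Put $\alpha=\sum_va_v$, so that $\alpha\leq aR^{n-1}$. There are $(R-1)^{n-1}$ simplices, each with $n$ elements, and all but $O(R^{n-2})$ points of $Q'$ belong to $n$ of them. Summing the inequalities of Lemma~\ref{lemma:first} and those of Lemma~\ref{lemma:second}, and using $d_v\leq aR$ and $a_v\leq a$ near the boundary of $Q'$, we get
\begin{align*}
4nd&\leq aR^n+nR\alpha+O(aR^{n-1}),\\
(n^2-n+2)\,d&\leq(n-1)aR^n-(n-2)R\alpha+O(aR^{n-1}).
\end{align*}
Multiply the first inequality by $n-2$ and the second one by $n$, and add them. The terms with $\alpha$ cancel, and we are left with
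$$
n(n^2+3n-6)\,d\leq(n^2-2)\,aR^n+O(aR^{n-1}).
$$
This proves the proposition.
\end{proof}

\subsection{The general case}
We use the degeneration by leading exponents, which is standard in the theory of Newton--Okounkov bodies, see, for instance,~\cite{An13}.

\begin{proposition}\label{proposition:higher}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ and let $\varepsilon>0$. Then $\kappa(X,L)\leq(c_n+\varepsilon)\,h^0(X,L)$ for all sufficiently ample $L$.
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition:cube} we can fix $R$ with $\kappa(Z_Q)\leq(c_n+\varepsilon/2)R^n$. Fix a point of $X$ and local analytic coordinates $x_1,\ldots,x_n$ at it. The \emph{leading exponent} of a nonzero section of a line bundle is the smallest exponent in its Taylor series with respect to the graded lexicographic order. Let $\Gamma(L)\subset\ZZ^n$ be the set of leading exponents of global sections of $L$. It has $h^0(X,L)$ elements, and $\Gamma(L')+\Gamma(L'')\subset\Gamma(L'+L'')$. Fix a line bundle $P$ whose sections generate all jets of order $nR$ at our point. Then $Q\subset\Gamma(P)$. Put $\Gamma=\Gamma(L)$.

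\medskip

\noindent{\it Claim $1$.} The cone $\widehat X$ degenerates to $Z_\Gamma$.

Indeed, take a basis $(s_\gamma)_{\gamma\in\Gamma}$ of $H^0(X,L)$ in which $s_\gamma$ has leading term $x^\gamma$ in some local trivialization. Put $w_i=T^{n+1}+T^{n-i}$ for a large integer $T$. Then for each of the finitely many $\gamma\in\Gamma$, all the other exponents $\gamma'$ in $s_\gamma$ satisfy $w\cdot\gamma'>w\cdot\gamma$. Therefore $t^{-w\cdot\gamma}s_\gamma(t^{w_1}x_1,\ldots,t^{w_n}x_n)$ tends to $x^\gamma$ as $t\to 0$.

\medskip

Some coset $\gamma_0+R\ZZ^n$ contains at least $h^0(X,L-P)/R^n$ elements of $\Gamma(L-P)$. Tile $\ZZ^n$ by the disjoint cubes $Q_b=\gamma_0+Rb+Q$ with $b\in\ZZ^n$. Let $f$ be the number of these cubes that are contained in $\Gamma$. Since $\Gamma(L-P)+Q\subset\Gamma$, we have
$$
h^0(X,L-P)\leq fR^n\leq h^0(X,L).
$$

\medskip

\noindent{\it Claim $2$.} The cone $Z_\Gamma$ degenerates to the union of the cones $Z_{\Gamma\cap Q_b}\subset\CC^{\Gamma\cap Q_b}$.

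Indeed, let $\psi\colon\ZZ\to\ZZ$ satisfy $\psi(j+1)-\psi(j)=\lfloor j/R\rfloor+\lfloor(j+1)/R\rfloor$. For an integer $\beta$ the function $\psi(j)-2\beta j$ attains its minimum exactly for $\beta R\leq j<(\beta+1)R$. Give the coordinate $\gamma$ the weight $\sum_i\psi(\gamma_i-\gamma_{0,i})$. For each $b$ this weight differs by an integral affine function from a nonnegative function that vanishes exactly on $Q_b$. The claim follows as in Lemma~\ref{lemma:simplices}.

\medskip

Apply Lemma~\ref{lemma:degeneration}, and use~\eqref{eq:trivial} for the cubes that are not contained in $\Gamma$. We get
\begin{align*}
\kappa(X,L)&\leq f\kappa(Z_Q)+h^0(X,L)-fR^n\\
&\leq(c_n+\varepsilon/2)\,h^0(X,L)+h^0(X,L)-h^0(X,L-P).
\end{align*}

Now let $A$ be very ample and assume that $L-mA$ is nef. For $m\gg 0$, independently of $L$, the bundle $L$ is very ample, and both $L$ and $L-P$ have no higher cohomology by Fujita's vanishing theorem~\cite[Theorem 1.4.35]{La04}. By the Riemann--Roch formula, $h^0(X,L)$ and $h^0(X,L-P)$ differ from $L^n/n!$ by fixed linear combinations of numbers $L^{n-j}\cdot W$, where $W\subset X$ are fixed subvarieties of codimension $j\geq 1$. Such a $W$ is a component of a complete intersection of $j$ divisors from $|kA|$ for some $k$. Therefore
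$$
0\leq L^{n-j}\cdot W\leq k^jL^{n-j}\cdot A^j\leq(k/m)^jL^n.
$$
Thus $h^0(X,L-P)/h^0(X,L)$ tends to $1$ as $m\to\infty$, uniformly in $L$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main} and discussion}\label{section:end}

Part (i) of the theorem consists of Propositions~\ref{proposition:upper} and~\ref{proposition:lower}. In its setting, for $m\gg 0$, Kodaira vanishing and the Riemann--Roch formula give
$$
\frac{h^0(X,L)}{4}-\frac{(L-K_X)^2}{8}=\frac{K_X\cdot(L-K_X)}{8}+\frac{\chi(\cO_X)}{4}=\frac{m\,(K_X\cdot A)}{8}+O(1).
$$
If $K_X\cdot A\neq 0$, this grows faster than the error terms in (i). So part (ii) follows from Lemma~\ref{lemma:criterion}. Part (iii) follows from Proposition~\ref{proposition:higher} and Lemma~\ref{lemma:criterion}, because
$$
\frac{1}{c_n}=n+2+\frac{(n-2)^2}{n^2-2}>n+2.
$$
Theorem~\ref{theorem:main} is proved.

For some varieties the theorem rules out all complete linear systems at once.

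\begin{corollary}
There is an abelian threefold $X$ such that for every very ample line bundle $L$ on it the anticanonical class of $Y(X,L)$ is not pseudo-effective.
\end{corollary}

\begin{proof}
Let $X_0$ be a product of three elliptic curves. Let $\Theta_0$ be the exterior product of line bundles of large pairwise coprime degrees $\delta_1,\delta_2,\delta_3$. It is a polarization of type $(1,1,\delta_1\delta_2\delta_3)$. By Theorem~\ref{theorem:main}(iii) we have $\kappa(X_0,m\Theta_0)<h^0(X_0,m\Theta_0)/5$ for all $m\geq 1$.

Let $(X,\Theta)$ be a very general member of a complete family of deformations of $(X_0,\Theta_0)$. The number $h^0(m\Theta)$ is constant in the family. For each triple $(m,d,a)$, the existence of a nonzero form of degree $d$ and level at most $a$ is a closed condition on the base. Hence $\kappa(X,m\Theta)\leq\kappa(X_0,m\Theta_0)$ for all $m$. The N\'eron--Severi group of $X$ is generated by $\Theta$, so every ample line bundle on $X$ is a translate of some $m\Theta$. Now apply Lemma~\ref{lemma:criterion}.
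\end{proof}

\begin{remark}
When $-K_Y$ is not pseudo-effective, there is no effective $\QQ$-divisor $\Delta$ with $K_Y+\Delta\equiv 0$, and no small $\QQ$-factorial modification of $Y$ has nef anticanonical class. So in the cases covered by Theorem~\ref{theorem:main} it does not help to replace ``log Fano'' by ``log Calabi--Yau'' in Question~\ref{question}.
\end{remark}

\begin{remark}
Several cases are not decided by our results. We do not consider incomplete linear systems. For surfaces with $K_X\cdot A<0$ and $L$ divisible by $2$ we prove only that $-K_Y$ is big, and not that $Y$ is log Fano. If $K_X\cdot A=0$, then $h^0(X,L)/4$ lies within the error term of Theorem~\ref{theorem:main}(i). The K3 surfaces studied in~\cite{Ar24} have trivial canonical class, so they are on this borderline. Finally, our obstruction concerns one construction of Fano hosts, and it does not answer Bondal's question itself.
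\end{remark}

\end{document}
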